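\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newenvironment{undef}[1]{\medskip\noindent{\bf #1.} }{\medskip}

\newcommand{\Q}{\mathbf Q}\newcommand{\Qb}{\overline{\mathbf Q}}
\newcommand{\CC}{\mathbf C}\newcommand{\Z}{\mathbf Z}\newcommand{\N}{\mathbf N}
\newcommand{\kk}{\mathbf k}
\newcommand{\ff}{\boldsymbol f}\newcommand{\bg}{\boldsymbol g}
\newcommand{\hh}{\boldsymbol h}
\newcommand{\PP}{\mathfrak P}\newcommand{\QQ}{\mathfrak Q}
\DeclareMathOperator{\trdeg}{trdeg}\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\GL}{GL}

\title{Derivations and values of Mahler functions}
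\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Philippon's lifting theorem to Mahler systems with arbitrary complex
coefficients, evaluated at an arbitrary non-singular complex point. The values may then
satisfy relations which do not come from the functions. We show that these are measured
exactly by their first variation under the derivations of the field of definition. This
gives an exact formula for the transcendence degree of the values, and local generators
for their ideal of relations. For systems whose matrix is the identity at the origin, we
also bound the number of such relations at several algebraic points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A relation between analytic functions gives a relation between their values. For a few
classes of functions the converse is known, provided that both the Taylor coefficients
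and the argument are algebraic. For $E$-functions this is Beukers' refinement~\cite{Be06}
of the Siegel--Shidlovskii theorem. In Mahler's theory one fixes an integer $q\ge2$ and
considers a vector $\ff$ of $m$ power series satisfying
\begin{equation}\label{eq:syst}
\ff(z)=A(z)\ff(z^q),
\end{equation}
where $A$ is an invertible matrix of rational functions. A point $\alpha$ with
$0<|\alpha|<1$ is \emph{non-singular} if $A$ and $A^{-1}$ are defined at
$\alpha^{q^\ell}$ for every $\ell\ge0$. Ku.~Nishioka~\cite[Theorem 4.2.1]{Ni96} proved
that, for algebraic data, evaluation at such a point preserves the transcendence degree.
P.~Philippon deduced the following statement.

\begin{thm}[{\cite[Th\'eor\`eme 1.3]{Ph15}}]\label{thm:philippon}
Suppose that $A$ and $\ff$ have algebraic coefficients and that $\alpha$ is algebraic and
non-singular. If $P\in\Qb[X]$ vanishes at $\ff(\alpha)$, then $P(X)=Q(\alpha,X)$ for some
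$Q\in\Qb[z,X]$ with $Q(z,\ff(z))=0$ and $\deg_XQ=\deg P$.
\end{thm}

B.~Adamczewski and C.~Faverjon have since given a homogeneous version~\cite{AF17},
treated singular points~\cite{AF24} and extended the theorem to several
variables~\cite{AF20}, where E.~Brechler~\cite{Br26} has refined it. They have also
proved that values at unrelated algebraic points generate linearly disjoint
algebras~\cite{AF26}. All these results concern algebraic coefficients and algebraic
points. At a transcendental point, still for algebraic coefficients, M.~Amou~\cite{Am91}
and E.~Zorin~\cite{Zo13} obtained lower bounds for
$\trdeg_\Q\Q(\alpha,\ff(\alpha))$, the latter by means of the $K$-functions
of~\cite{Ph98}.

A lower bound does not tell which relations hold at a given point, and
Theorem~\ref{thm:philippon} becomes false for transcendental data. Take
$f(z)=\sum_{\ell\ge0}z^{2^\ell}$ and the number $\alpha\in(0,1)$ with $f(\alpha)=1$.
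Since $f$ is a transcendental function, the relation $X-1$ does not lift. The obstruction
is visible at first order: the relation is destroyed when $\alpha$ moves, because
$f'(\alpha)\ne0$.

\medskip

Our purpose is to show that this is the only kind of obstruction, however many
transcendental numbers are involved. Let $\kk\subset\CC$ be an algebraically closed field
of finite transcendence degree $w$ over $\Q$, and suppose that
$$A\in\GL_m(\kk(z)),\qquad \ff\in\kk[[z]]^m,\qquad\alpha\in\kk .$$
Such a field exists for all complex $A$, $\ff$ and $\alpha$, \emph{see}
Lemma~\ref{lem:conv}. Put $n=\trdeg_{\kk(z)}\kk(z,\ff)$. Let $\PP\subset\kk[z,X]$ be the
ideal of relations between $z$ and $\ff(z)$, and set
$$\QQ_\alpha=\{Q(\alpha,X):Q\in\PP\}\ \subset\
\PP_\alpha=\{P\in\kk[X]:P(\ff(\alpha))=0\}.$$

Choose a transcendence basis $x_1,\dots,x_w$ of $\kk$, and let
$\partial_1,\dots,\partial_w$ be the derivations of $\kk$ dual to it. They extend to
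derivations of $\kk[[z]]$ annihilating $z-\alpha$, by
$$\nabla_i\Big(\sum_ja_jz^j\Big)=\sum_j\partial_i(a_j)z^j+
\partial_i(\alpha)\sum_jja_jz^{j-1}.$$
The \emph{variation} of a relation $P\in\PP_\alpha$ is the vector
$$\delta(P)=\Big(\big(\nabla_i(P(\ff))\big)(\alpha)\Big)_{1\le i\le w}\in\CC^w .$$
It is well defined when $\alpha$ is non-singular, \emph{see} Section~\ref{sec:def}. It
vanishes on $\QQ_\alpha$, since $P(\ff)$ then belongs to $(z-\alpha)\kk[z,\ff]$, and it
vanishes on $\PP_\alpha^2$.

\begin{thm}\label{thm:main}
Let $\alpha\in\kk$ be non-singular, and let $c$ be the dimension of the subspace of
$\CC^w$ spanned by $\delta(\PP_\alpha)$.
\begin{enumerate}
\item[(i)] We have $\trdeg_\kk\kk(\ff(\alpha))=n-c$.
\item[(ii)] Let $P_1,\dots,P_c\in\PP_\alpha$ have linearly independent variations. For
every $P\in\PP_\alpha$ there are $Q\in\PP$ and $S,S_1,\dots,S_c\in\kk[X]$ such that
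$S(\ff(\alpha))\ne0$ and
$$SP=Q(\alpha,X)+S_1P_1+\dots+S_cP_c .$$
Moreover, $\delta(P)=0$ if and only if all the $S_j$ belong to $\PP_\alpha$.
\item[(iii)] We have $\PP_\alpha=\QQ_\alpha$ if and only if $c=0$. In that case every
relation lifts to a relation of the same degree in $X$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:philippon} is the case $w=0$. Since $c\le w$, part (i) implies a lower
bound, but the point of the theorem is the equality and the description of $\PP_\alpha$.
It expresses a transversality. When $x_1,\dots,x_w$ move, the data and the values
describe an analytic germ, and the Zariski closure over $\Qb$ of the initial point is
always transversal to this germ. The precise statement is
Corollary~\ref{cor:main}. Here is its simplest transcendental instance.

\begin{cor}\label{cor:zeros}
Suppose that $A$ and $\ff$ have algebraic coefficients and that $n=m$. Let
$Q\in\Qb[z,X]$ be irreducible. Then every transcendental zero $\alpha$ of $Q(z,\ff(z))$
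in the open unit disc is simple, and $Q$ generates the ideal of relations over $\Qb$
between $\alpha$ and $\ff(\alpha)$.
\end{cor}

One would like to have Theorem~\ref{thm:main} for several unrelated complex points at
once, which would be a strong analogue of Schanuel's conjecture. We have not proved this.
We do obtain, for algebraic points, a bound on the loss of transcendence degree which is
independent of the number of functions. For $z=(z_1,\dots,z_r)$ we write
$z^q=(z_1^q,\dots,z_r^q)$, and non-singular points are defined as before, with
$0<|\alpha_j|<1$ for all $j$.

\begin{thm}\label{thm:several}
Let $A\in\GL_m(\kk(z_1,\dots,z_r))$ be defined at the origin with $A(0)=\mathrm{Id}$, and
let $\ff\in\kk[[z_1,\dots,z_r]]^m$ satisfy~\eqref{eq:syst}. Let $\alpha\in\Qb^r$ be
non-singular, with $|\alpha_1|,\dots,|\alpha_r|$ multiplicatively independent. Then
$$\trdeg_\kk\kk(\ff(\alpha))\ge\trdeg_{\kk(z)}\kk(z,\ff)-rw .$$
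\end{thm}

This applies in particular to the direct sum of $r$ systems in one variable, evaluated at
$r$ different points. The case $w=0$ is contained in~\cite{AF20}. We expect that $rw$ can
be replaced by $w$. The proof is given in Section~\ref{sec:several}.

\medskip

Sections~\ref{sec:conv} and~\ref{sec:fibres} contain preliminaries. In
Sections~\ref{sec:count} to~\ref{sec:trdeg} we prove an inequality between transcendence
degrees. It rests on counting the orders of magnitude of values of polynomials, in place
of elimination theory. This inequality becomes stronger when the field of definition
contains very well approximable numbers. In Section~\ref{sec:def} we deform the data,
keeping all the relations, until the field contains as many such numbers as possible.
This turns the inequality into the equality of Theorem~\ref{thm:main}.

\section{Convergence}\label{sec:conv}

We work with $r\ge1$ variables and write $|i|$ for the maximum norm of $i\in\Z^r$. Let
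$\bg\in\CC[[z]]^m$ be a solution of~\eqref{eq:syst} with $A\in\GL_m(\CC(z))$. If $r\ge2$
we assume that $A$ is defined at the origin. Write $A=B/(z^\kappa b)$, where $z^\kappa b$
is the least common denominator of the entries, $b(0)=1$, and $\kappa=0$ if $r\ge2$. Put
$\gamma(z)=\prod_{\ell\ge0}b(z^{q^\ell})$ and $\hh=\gamma\bg$. Then
\begin{equation}\label{eq:h}
z^\kappa\hh(z)=B(z)\hh(z^q),\qquad\gamma(z)=b(z)\gamma(z^q).
\end{equation}

The length of a polynomial is the sum of the moduli of its coefficients. Let $u$ be a
finite tuple of complex numbers. A number has \emph{$u$-size at most $H$} if it is the
value at $u$ of an integer polynomial of degree at most $H$ and length at most $e^H$.
Size bounds add under multiplication. A sum of $J$ numbers of size at most $H$ has size
at most $H+\log J$.

\begin{lem}\label{lem:conv}
Let $u$ contain the coefficients of $B$ and $b$, and the Taylor coefficients of $\hh$ of
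index $|i|\le3|\kappa|$. Then the coefficients of index $i$ of $\hh$ and $\gamma$ have
$u$-size $O(\log(2+|i|))$. In particular, these series converge in the open unit
polydisc, the coefficients of $\bg$ lie in $\Z[u]$, and $\bg=\hh/\gamma$ is holomorphic
at every non-singular point.
\end{lem}
\begin{proof}
Equation~\eqref{eq:h} reads $\hh_i=\sum_jB_{i+\kappa-qj}\hh_j$. The sum has a bounded
number of non-zero terms, and these satisfy $|j|\le2|i|/3$ when $|i|>3|\kappa|$. Each use
of this recursion increases the size by a bounded amount, and $O(\log(2+|i|))$ uses
suffice. The same argument applies to $\gamma$. The coefficients thus have polynomial
growth. Finally $\gamma(0)=1$, and $\gamma$ does not vanish at non-singular points.
\end{proof}

\section{Fibres and smoothness}\label{sec:fibres}

Here $r=1$ and the notation is that of Theorem~\ref{thm:main}. Let
$\mathcal X=\Spec\kk[z,\ff]$. Its fibre over $z=\alpha$ is
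$\mathcal X_\alpha=\Spec(\kk[X]/\QQ_\alpha)$, of which $\ff(\alpha)$ is a complex point.
Part (a) below follows~\cite[\S4]{Ph15}, as simplified in~\cite{AF17}.

\begin{lem}\label{lem:fibres}
Let $\alpha\in\kk$ be non-singular.
\begin{enumerate}
\item[(a)] The ideal $\QQ_\alpha$ is prime, and each of its elements is the
specialisation of an element of $\PP$ of the same degree in $X$.
\item[(b)] The scheme $\mathcal X_\alpha$ is smooth of dimension $n$ over $\kk$ at
$\ff(\alpha)$.
\item[(c)] Let $\tilde\ff=(\ff,\ff^*)$, where $\ff^*$ is a solution over $\kk$ of another
system over $\kk$ for which $\alpha$ is non-singular. The corresponding projection
$\tilde{\mathcal X}_\alpha\to\mathcal X_\alpha$ is smooth at $\tilde\ff(\alpha)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\PP^{(j)}$ be the $\kk[z]$-module of elements of $\PP$ of degree at most $j$ in $X$.
The quotient $\kk[z][X]_{\le j}/\PP^{(j)}$ is torsion-free, hence free. So the image
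$\QQ^{(j)}_\beta$ of $\PP^{(j)}$ under $z\mapsto\beta$ has a dimension independent of
$\beta\in\kk$. If $Q\in\PP^{(j)}$, then $Q(z^q,A(z)^{-1}X)$ belongs to $\PP^{(j)}$ after
multiplication by a polynomial which does not vanish at $\alpha$. The substitution
$X\mapsto A(\alpha)^{-1}X$ therefore maps $\QQ^{(j)}_{\alpha^q}$ injectively, hence
bijectively, to $\QQ^{(j)}_\alpha$. It gives an isomorphism
$\mathcal X_\alpha\to\mathcal X_{\alpha^q}$ which sends $\ff(\alpha)$ to $\ff(\alpha^q)$
and is compatible with the projection in (c). We may thus replace $\alpha$ by
$\beta=\alpha^{q^\ell}$ with $\ell$ large.

The morphisms $\tilde{\mathcal X}\to\mathcal X$ and $\mathcal X\to\mathbf A^1$ are
dominant morphisms of integral varieties in characteristic zero. Each is smooth outside
the zeros of a non-zero regular function on its source. Such a function is a non-zero
convergent series in $z$, so it does not vanish at $\beta$ for large $\ell$. Passing to
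the fibres over $\beta$ gives (b) and (c).

The algebraic closure of $\kk(z)$ in $\kk(z,\ff)$ is finite over $\kk(z)$ and stable under
$z\mapsto z^q$. Each of its elements $a$ thus satisfies a non-trivial equation
$\sum_jp_j(z)a(z^{q^j})=0$ with polynomial coefficients. An algebraic Laurent series with
this property is rational~\cite[Theorem 5.1.7]{Ni96}. Hence $\kk(z)$ is algebraically
closed in $\kk(z,\ff)$.

Homogenise $\PP$ in $X$ with a new variable $X_0$. The resulting family of cones over
$\mathbf A^1$ has function field $\kk(z,\ff)(X_0)$, so its generic fibre is geometrically
integral. All but finitely many fibres are then integral~\cite[9.7.7]{EGA}. For large
$\ell$ the ideal $I$ of the fibre at $\beta$ is therefore prime. Its part of degree $j$ is
the homogenisation in degree $j$ of $\QQ^{(j)}_\beta$. It does not contain $X_0$, because
it vanishes at $(1,\ff(\beta))$. Consequently $I$ is the homogenisation of $\QQ_\beta$.
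Thus $\QQ_\beta$ is prime and $\QQ_\beta\cap\kk[X]_{\le j}=\QQ_\beta^{(j)}$, which is (a).
\end{proof}

\section{Counting}\label{sec:count}

We call non-zero numbers $\xi_1,\dots,\xi_J$ \emph{separated} if the $\log|\xi_j|$ are at
mutual distance at least $1$. Their $2^J$ subsums are then distinct, since each $|\xi_j|$
exceeds the sum of the smaller moduli. We shall compare this with the following bound.

\begin{lem}\label{lem:count}
Let $\alpha\in\CC^r$, with $r=1$ or $\alpha\in\Qb^r$. Let $v$ be a finite tuple of
complex numbers and $t=\trdeg_\Q\Q(\alpha,v)$. For integers $\Delta\ge H\ge1$, the
integer polynomials of degree at most $\Delta$ in $\alpha$, degree at most $H$ in $v$ and
length at most $e^H$ take at most $\exp(O(\Delta H^t))$ values at $(\alpha,v)$.

In particular, if $\trdeg_\Q\Q(u)=t$, at most $\exp(O(H^{t+1}))$ numbers have $u$-size at
most $H$.
\end{lem}
\begin{proof}
Let $\tau=(\tau_1,\dots,\tau_t)$ be a transcendence basis of $F=\Q(\alpha,v)$. Represent
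the elements of $F$ by their multiplication matrices in a basis of $F$ over $\Q(\tau)$.
Let $p\in\Z[\tau]$ be a common denominator for the matrices of the entries of $v$, and
let $\xi$ be one of the values to be counted.

If $\alpha$ is transcendental, take $\tau_1=\alpha$. The matrix of $p^H\xi$ has entries in
$\Z[\tau]$ of degree $O(\Delta)$ in $\tau_1$, degree $O(H)$ in the other variables and
length $e^{O(H)}$. There are $\exp(O(\Delta H^{t-1}\cdot H))$ such matrices.

If $\alpha$ is algebraic, use the product of a basis of $\Q(\alpha)$ over $\Q$ and a
basis of $F$ over $\Q(\alpha,\tau)$. The matrices of the $\alpha_j$ then have rational
entries, with a common denominator $p'\in\Z$. The matrix of $(p')^\Delta p^H\xi$ has
entries in $\Z[\tau]$ of degree $O(H)$ and length $e^{O(\Delta)}$, and we obtain the same
bound.
\end{proof}

The next lemma will take the place of Liouville's inequality.

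\begin{lem}\label{lem:gap}
Fix $u$. For every large integer $H$ there is $\Lambda$, with
$H\le\Lambda\le H^{O(1)}$, such that no non-zero numbers $a,a'$ of $u$-size at most $H$
satisfy $\Lambda\le\log|a/a'|\le H\Lambda$.
\end{lem}
\begin{proof}
Let $t=\trdeg_\Q\Q(u)$ and $J=2t+3$. Suppose that $\Lambda=H^{3j}$ fails for
$j=1,\dots,J$, with witnesses $a_j,a_j'$. The numbers $\lambda_j=\log|a_j/a_j'|$ satisfy
$\lambda_1\ge H^3$ and $\lambda_{j+1}\ge H^2\lambda_j$. So the $(H+1)^J$ products
$\prod_ja_j^{\nu_j}(a_j')^{H-\nu_j}$, with $0\le\nu_j\le H$, are separated. Their subsums
have size $O(H^2)$. Lemma~\ref{lem:count} gives $H^J=O(H^{2t+2})$, which is false for
large $H$.
\end{proof}

\begin{definition}\label{def:liouville}
A point $y\in\CC^d$ is a \emph{Liouville tuple} if, for infinitely many $N$, there are
Gaussian integers $p_0\ne0,p_1,\dots,p_d$ of modulus at most $N$ such that the numbers
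$\lambda_j=-\log|p_0y_j-p_j|$ are finite and satisfy $\lambda_1>e^N$ and
$\lambda_{j+1}>3N\lambda_j$. The empty tuple is a Liouville tuple.
\end{definition}

For each $N_0$, the points which satisfy these conditions for some $N\ge N_0$ form an
open set whose closure contains $\Q(\sqrt{-1})^d$. Liouville tuples thus form a dense
$G_\delta$ subset of $\CC^d$.

\section{Dominant terms}\label{sec:dominant}

We return to the setting of Section~\ref{sec:conv}, with $u$ as in Lemma~\ref{lem:conv}.
We fix a non-singular point $\alpha$ and assume that
\begin{equation}\label{eq:hyp}
r=1,\ \text{ or }\ \alpha\in\Qb^r\text{ and the }|\alpha_j|
\text{ are multiplicatively independent.}
\end{equation}
Put $\omega_j=-\log|\alpha_j|$ and write $i\prec i'$ if
$\langle\omega,i\rangle<\langle\omega,i'\rangle$. This is a total order on $\N^r$,
compatible with addition, in which each index has finitely many predecessors. There is a
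constant $c_0$ such that
\begin{equation}\label{eq:baker}
|\langle\omega,i\rangle|\ge(2+|i|)^{-c_0}\qquad(i\in\Z^r\setminus\{0\}).
\end{equation}
This is trivial for $r=1$. For $r\ge2$ it is the lower bound for linear forms in
logarithms of algebraic numbers~\cite[Theorem 3.1]{Ba75}.

Let $N$ be a large integer. Let $\mathcal E_N$ be the set of series
$E=P(z,\hh)=\sum_ia_iz^i$, where $P\in\Z[z,X]$ is homogeneous of degree $N$ in $X$, has
degree at most $N$ in each $z_j$, and has coefficients of modulus at most $e^N$. By
Lemma~\ref{lem:conv},
\begin{equation}\label{eq:size}
a_i\text{ has $u$-size }O(N\log(2+|i|)).
\end{equation}
Constants, implied or not, are independent of $N$ and $E$. We set
$$s=\lceil(m+1)\log_2N\rceil,\qquad D=Nq^s=N^{O(1)}.$$

The first non-zero coefficient of $E$ may be too small to govern the values of $E$ at the
points we can use. We show that some coefficient of small index does govern them. The
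bound on this index plays the part of the multiplicity estimate
in~\cite[Chapter 4]{Ni96}.

\begin{prop}\label{prop:dominant}
Let $N$ be large and $E\in\mathcal E_N$ be non-zero. There are an index $\iota$ with
$a_\iota\ne0$ and $|\iota|<D$, and an integer $k=O(\log N)$ with $q^k\ge N$, such that
$$\Big|\log|E(\alpha^{q^\ell})|-\log|a_\iota|+q^\ell\langle\omega,\iota\rangle\Big|\le1
\qquad(k\le\ell\le k+s).$$
\end{prop}
\begin{proof}
\emph{Step 1: growth.} We show that, with $K=N^{c_1}$ for a suitable constant $c_1\ge1$,
\begin{equation}\label{eq:growth}
|a_i|\le\mu\,(2+|i|)^K\ \text{ for all }i,\qquad
\text{where }\mu=\max_{|j|\le e^K}|a_j| .
\end{equation}
We use the linear representation familiar for $q$-regular sequences,
\emph{cf.}~\cite{Bk94}. Let $\boldsymbol m(z)=\sum_i\boldsymbol m_iz^i$ be the vector of
monomials of degree $N$ in $\hh$, with $\boldsymbol m_i=0$ for $i\notin\N^r$.
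By~\eqref{eq:h}, $z^{N\kappa}\boldsymbol m(z)=B_N(z)\boldsymbol m(z^q)$ for a polynomial
matrix $B_N$ of degree $O(N)$ with coefficients of modulus at most $e^{O(N)}$. Hence, for
$i,l\in\Z^r$ and $v\in\{0,\dots,q-1\}^r$,
$$\boldsymbol m_{qi+v+l}=\sum_{l'}B_{N,\,v+l+N\kappa-ql'}\,\boldsymbol m_{i+l'} .$$
If $C$ is a large constant and $|l|\le CN$, only indices with $|l'|\le CN$ contribute.
The column vectors $W_i=(\boldsymbol m_{i+l})_{|l|\le CN}$ thus satisfy
$W_{qi+v}=\Gamma_vW_i$, with matrices $\Gamma_v$ independent of $i$ and of norm at most
$e^{O(N)}$. Also $a_i=\phi W_i$ for a row vector $\phi$ independent of $i$.

Put $\Sigma_j=\sum_iW_iW_i^*$, where $i$ runs over the elements of $\N^r$ with $|i|<q^j$
and the star denotes the conjugate transpose. Then $\Sigma_{j+1}=\Psi(\Sigma_j)$, where
$\Psi(\Sigma)=\sum_v\Gamma_v\Sigma\Gamma_v^*$. The linear map $\Psi$ has norm at most
$e^{O(N)}$ and acts on a space of dimension $\nu=N^{O(1)}$. The sequence
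$$\sigma_j=\phi\Sigma_j\phi^*=\sum_{|i|<q^j}|a_i|^2$$
is non-decreasing, so the Cayley--Hamilton theorem gives
$\sigma_{j+\nu}\le e^{O(N\nu)}\sigma_{j+\nu-1}$ for all $j\ge0$. Therefore
$\sigma_j\le e^{O(N\nu j)}\sigma_\nu$. Taking the least $j$ with $q^j>|i|$
gives~\eqref{eq:growth}. In particular $\mu>0$.

\smallskip
\emph{Step 2: choice of $\iota$.} Let $H=N^{c_2}$, where the integer $c_2$ is large
enough for the requirements made below. By~\eqref{eq:size} we may assume that $H\ge K$ and
that the $a_i$ with $|i|\le e^{2K}$ have size at most $H$. Take $\Lambda$ from
Lemma~\ref{lem:gap}. From now on only ratios of coefficients matter, so we divide $E$ by
$\mu$.

Let $\iota$ be the first index for $\prec$ with $|a_\iota|>e^{-\Lambda}$. Some $j$ with
$|j|\le e^K$ has $|a_j|=1$, so every $i\preceq\iota$ satisfies $|i|\le e^{2K}$. Applying
Lemma~\ref{lem:gap} to $a_j/a_i$ when $a_i\neq0$, we find
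\begin{equation}\label{eq:head}
|a_i|\le e^{-H\Lambda}\qquad(i\prec\iota).
\end{equation}

\smallskip
\emph{Step 3: the bound $|\iota|<D$.} Consider the $M=2^sD^r$ series
$$\Pi_{\varepsilon,l}=z^l\prod_{j=0}^{s-1}E(z^{q^j})^{\varepsilon_j},\qquad
\varepsilon\in\{0,1\}^s,\quad l\in\{0,\dots,D-1\}^r .$$
Put $\Omega=\prod_{j<s}\det B(z^{q^j})$. By~\eqref{eq:h}, for $j<s$ the vector
$\Omega\hh(z^{q^j})$ is the product of $\hh(z)$ by a polynomial matrix of degree
$O(q^s)$. So $\Omega^{sN}\Pi_{\varepsilon,l}$ is a polynomial of degree $O(sD)$ in $z$ and
at most $sN$ in $\hh$. Such polynomials span a space of dimension $O((sD)^r(sN)^m)$. This
is less than $M$, as $2^s\ge N^{m+1}$. The $\Pi_{\varepsilon,l}$ are therefore linearly
dependent over $\CC$.

Suppose that $|\iota|\ge D$. The $M$ indices
$o(\varepsilon,l)=l+\iota\sum_j\varepsilon_jq^j$ are then distinct, and of norm at most
$e^{3K}$. Let $\mathcal R$ be the $M\times M$ matrix of the coefficients of the
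$\Pi_{\varepsilon,l}$ at these indices. We have $\det\mathcal R=0$. Define $\mathcal R'$
in the same way after deleting from $E$ its terms of index $\prec\iota$. The product
indexed by $(\varepsilon,l)$ now begins with
$a_\iota^{\sum_j\varepsilon_j}z^{o(\varepsilon,l)}$. So $\mathcal R'$ is triangular for
the order $\prec$, and $|\det\mathcal R'|\ge e^{-sM\Lambda}$.

By~\eqref{eq:growth} and~\eqref{eq:head} there is $Y=\exp(O(sK^2))$ such that the entries
of both matrices have modulus at most $Y$, and those of $\mathcal R-\mathcal R'$ at most
$Ye^{-H\Lambda}$. Expanding the difference of the determinants gives
$$e^{-sM\Lambda}\le M!\,M\,Y^Me^{-H\Lambda},\qquad\text{whence}\qquad
H\le sM+\log(M!\,M\,Y^M).$$
The last quantity is bounded by a power of $N$ independent of $c_2$. For large $c_2$ this
is a contradiction.

\smallskip
\emph{Step 4: choice of $k$.} There is a constant $c_3\ge0$, independent of $c_2$, with
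$$\langle\omega,i-\iota\rangle\ge(2+|i|)N^{-c_3}\qquad(i\succ\iota).$$
This is clear if $\langle\omega,i\rangle\ge2\langle\omega,\iota\rangle$. Otherwise
$|i|=O(D)$ and it follows from~\eqref{eq:baker}. Let $k$ be the least integer with
$q^k\ge4\Lambda N^{c_3}$. Then $q^k\ge N$ and $k=O(\log N)$. Let $k\le\ell\le k+s$. Since
$\Lambda\ge K$, \eqref{eq:growth} gives
$$\sum_{i\succ\iota}|a_i|e^{-q^\ell\langle\omega,i-\iota\rangle}
\le\sum_{i\in\N^r}e^{-3\Lambda(2+|i|)}\le\tfrac14e^{-\Lambda}.$$
Moreover $q^\ell\langle\omega,\iota\rangle=O(\Lambda N^{c_3}q^sD)$, which is at most
$H\Lambda/2$ if $c_2$ is large. There are $O(D^r)$ indices preceding $\iota$,
so~\eqref{eq:head} gives the same bound $\frac14e^{-\Lambda}$ for the sum over
$i\prec\iota$. Thus the quotient of $E(\alpha^{q^\ell})$ by its term of index $\iota$
differs from $1$ by at most $1/2$.
\end{proof}

\section{Transcendence degrees}\label{sec:trdeg}

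We keep $A$, $\bg$ and $\alpha$ as in Section~\ref{sec:dominant}. Let $L\subset\CC$ be a
finitely generated field with $A\in\GL_m(L(z))$, and let $L_1$ be the field generated
over $L$ by the Taylor coefficients of $\bg$. We set
$$t_0=\trdeg_{\Q(z)}L(z,\bg),\qquad t_1=\trdeg_\Q L_1,\qquad
t_2=\trdeg_\Q L(\alpha,\bg(\alpha)).$$

\begin{prop}\label{prop:ineq}
Suppose that $t_0\ge t_1$ and that $L^d$ contains a Liouville tuple $y$, where $d\ge0$.
Then $t_0-t_1\le r(t_2-d)$.
\end{prop}
\begin{proof}
We append to $\bg$, as constant components, the number $1$ and generators of $L$, and we
add an identity block to $A$. This does not change $t_0,t_1,t_2$. Now $\gamma$ is a
component of $\hh$, and $t_0$ components of $\bg$ are algebraically independent over
$\Q(z)$. We take the tuple $u$ in $L_1$. Let $N$ tend to infinity through the integers of
Definition~\ref{def:liouville}, and put
$$T=\big\lfloor N^{1+(t_0-t_1)/r}(\log N)^{-t_1-2}\big\rfloor .$$

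Consider the polynomials $P$ of degree at most $N$ in each $z_j$ and total degree at most
$N$ in those $t_0$ components, with integer coefficients in $[0,e^N]$. The logarithm of
their number is $\gg N^{r+t_0+1}$. The series $\gamma^NP(z,\bg)$ are distinct and belong
to $\mathcal E_N$. By~\eqref{eq:size} and Lemma~\ref{lem:count}, the family of their
coefficients of index $|i|<T$ takes at most
$$\exp\big(O(T^r(N\log N)^{t_1+1})\big)=\exp\big(o(N^{r+t_0+1})\big)$$
values. Taking a difference, we obtain a non-zero $E=\gamma^NP(z,\bg)\in\mathcal E_N$
with $a_i=0$ for $|i|<T$.

Take $\iota$ and $k$ from Proposition~\ref{prop:dominant} and put
$\tau=\langle\omega,\iota\rangle$, so that $T\ll\tau\ll Nq^s$. For $0\le j\le s$ let
$\beta_j=\alpha^{q^{k+j}}$ and $\eta_j=P(\beta_j,\bg(\beta_j))$. Since $q^k\ge N$, the
numbers $\gamma(\beta_j)^N$ tend to $1$ uniformly in $j$. Therefore
$$\log|\eta_j|=\log|a_\iota|-q^{k+j}\tau+O(1).$$
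Let $l_0=\lceil1/\omega_1\rceil$, and consider the numbers
$$\xi=\alpha_1^{l_0l}\ \prod_{j=0}^{s-1}\eta_{j+1}^{\varepsilon_j}\,
\eta_j^{q-1-\varepsilon_j}\ \prod_{i=1}^d(p_0y_i-p_i)^{\nu_i}$$
for integers $0\le l\le q^k\tau/(2l_0\omega_1)$, $0\le\varepsilon_j<q$ and
$0\le\nu_i<N$. Up to a term common to all of them, $-\log|\xi|$ equals
$$l_0\omega_1l+(q-1)q^k\tau\sum_j\varepsilon_jq^j+\sum_i\nu_i\lambda_i+O(s),$$
where the error depends on $\varepsilon$ only.

These numbers are separated. If $\nu\ne\nu'$, the sums $\sum\nu_i\lambda_i$ differ by at
least $e^N/3$, whereas the other terms are bounded by $N^{O(1)}$. If $\nu=\nu'$ and
$\varepsilon\ne\varepsilon'$, the difference is at least $q^k\tau/2-O(s)$. If only $l$
changes, it is at least $l_0\omega_1\ge1$. The number $J$ of the $\xi$ satisfies
$q^{k+s}\tau N^d\ll J\le N^{O(1)}$.

Write $A^{-1}=B'/b'$ with $B',b'$ polynomial over $L$ and $b'$ non-zero at all the
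$\alpha^{q^\ell}$. Put $\theta=\prod_{\ell<k+s}b'(\alpha^{q^\ell})$. Let $v$ consist of
the coefficients of $B'$ and $b'$, the entries of $\bg(\alpha)$ and $y$, and $\sqrt{-1}$.
We have
$$\bg(\alpha^{q^\ell})=A(\alpha^{q^{\ell-1}})^{-1}\cdots A(\alpha)^{-1}\bg(\alpha).$$
As $k+s=O(\log N)$, the entries of $\theta\bg(\beta_j)$ are integer polynomials in
$(\alpha,v)$ of degree $O(q^{k+s})$ in $\alpha$, whose degree in $v$ and logarithmic
length are $O(\log N)$. The subsums of the numbers $\theta^{(q-1)sN}\xi$ are thus among
the values counted in Lemma~\ref{lem:count}, with $\Delta=O(sNq^{k+s})$ and
$H=O(N(\log N)^2)$. They are distinct, so
$$q^{k+s}\tau N^d\ll J\ll sNq^{k+s}\big(N(\log N)^2\big)^{t_2}.$$
Hence $T\le N^{1+t_2-d}(\log N)^{O(1)}$. Comparing the exponents of $N$ gives the result.
\end{proof}

\section{Derivations and deformation}\label{sec:def}

We return to $r=1$ and to the notation of Theorem~\ref{thm:main}. In this section a
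\emph{solution} is a vector with components in $\kk[[z]]$ which satisfies a
system~\eqref{eq:syst} over $\kk$ for which $\alpha$ is non-singular. Let $\mathcal M$ be
the $\kk[z]$-algebra generated by the components of all solutions. Taking direct sums, we
see that any finite subset of $\mathcal M$ lies in $\kk[z,\ff^*]$ for a single solution
$\ff^*$.

Apply $d/dz$ to~\eqref{eq:syst}, or apply $\partial_i$ to its coefficients. This shows
that $(\ff,\ff',\partial_i\ff)$ satisfies a block triangular system with diagonal blocks
$A$, $qz^{q-1}A$, $A$, whose other blocks have poles only where $A$ does. So $\mathcal M$
is stable under the $\nabla_i$, and $\delta(g)=((\nabla_ig)(\alpha))_i$ is defined for
$g\in\mathcal M$. Let $\mathfrak m$ be the ideal of elements of $\mathcal M$ vanishing at
$\alpha$, and let $\rho\le w$ be the dimension of the span of $\delta(\mathfrak m)$.

Let $\mathcal O$ be the ring of germs of holomorphic functions of $y$ at the point
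$x=(x_1,\dots,x_w)\in\CC^w$. By the implicit function theorem there is a unique embedding
$a\mapsto\hat a$ of $\kk$ in $\mathcal O$ with $\hat x_i=y_i$ and $\hat a(x)=a$. It
carries $\partial_i$ to $\partial/\partial y_i$.

Call a series $h=\sum_jh_jz^j$ \emph{tame} if $h_j$ has $u$-size $O(\log(2+j))$ for some
finite tuple $u$ in $\kk$. Tame series form a $\kk[z]$-algebra stable under the
$\nabla_i$. For such a series, the $\hat h_j$ are holomorphic on a common neighbourhood
of $x$, on which they grow polynomially in $j$, uniformly. So
$$\hat h(y)=\sum_j\hat h_j(y)\hat\alpha(y)^j$$
defines an element of $\mathcal O$. By Lemma~\ref{lem:conv}, each element of $\mathcal M$
is a quotient of tame series whose denominator does not vanish at $\alpha$. We obtain a
ring homomorphism $g\mapsto\hat g$ from $\mathcal M$ to $\mathcal O$ such that
$$\hat g(x)=g(\alpha),\qquad\widehat{\nabla_ig}=\partial\hat g/\partial y_i .$$

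The next lemma uses a standard argument on rings of analytic functions closed under
differentiation, \emph{cf.}~\cite{Wi96}.

\begin{lem}\label{lem:leaf}
Let $d=w-\rho$. After renumbering the $x_i$, there is a germ $Z$ of complex submanifold
at $x$, with coordinates $y_1,\dots,y_d$, on which $\hat g$ vanishes for every
$g\in\mathfrak m$.
\end{lem}
\begin{proof}
Choose $g_1,\dots,g_\rho\in\mathfrak m$ with independent $\delta(g_j)$. Renumber so that
the matrix of the $(\nabla_ig_j)(\alpha)$, $d<i\le w$, is invertible. The equations
$\hat g_1=\dots=\hat g_\rho=0$ define a submanifold $Z$ with coordinates $y_1,\dots,y_d$.
For $1\le l\le d$ define a derivation of $\mathcal M$ by
$$\mathcal D_lg=\det\big(\nabla_ig,\nabla_ig_1,\dots,\nabla_ig_\rho
\big)_{i\in\{l,d+1,\dots,w\}} .$$
It annihilates the $g_j$. It also preserves $\mathfrak m$, because $\delta(g)$ is a
linear combination of the $\delta(g_j)$ when $g\in\mathfrak m$. The corresponding vector
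fields are tangent to $Z$ and form a basis of its tangent space at $x$. For
$g\in\mathfrak m$, all iterated derivatives of $\hat g$ along these fields vanish at $x$.
Hence $\hat g$ vanishes on $Z$.
\end{proof}

\begin{prop}\label{prop:deform}
Every solution $\ff$ satisfies
$\trdeg_\kk\kk(\ff(\alpha))\ge\trdeg_{\kk(z)}\kk(z,\ff)-\rho$.
\end{prop}
\begin{proof}
Write $\ff=\hh/\gamma$ as in Section~\ref{sec:conv}. Take $u$ in $\kk$ as in
Lemma~\ref{lem:conv}, and adjoin $\alpha,x_1,\dots,x_w$ to it. Choose a small connected
representative of $Z$, on which $\hat u$ is holomorphic, $|\hat\alpha|<1$ and
$\hat\gamma\ne0$. By Lemma~\ref{lem:leaf} and the identity theorem, the map
$g\mapsto\hat g|_Z$ on $\Z[u,\ff]$ factors through evaluation at $\alpha$. Each $y\in Z$
thus defines a homomorphism
$$\psi_y:\Z[u,\ff(\alpha)]\longrightarrow\CC ,$$
which depends holomorphically on $y$ and is the inclusion for $y=x$.

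This ring is countable, and each of its non-zero elements is annihilated only for $y$ in
a closed nowhere dense subset of $Z$. By Baire's theorem we can choose $y\in Z$ such that
$\psi=\psi_y$ is injective and $(y_1,\dots,y_d)$ is a Liouville tuple.

Apply $\psi$ to the coefficients of $A$ and $\ff$. We obtain a solution $\ff^\psi$ of the
system with matrix $A^\psi$. The point $\psi(\alpha)$ is non-singular for this system,
since $\psi$ is injective and $|\psi(\alpha)|<1$. By construction,
$$\ff^\psi(\psi(\alpha))=\hat\hh(y)/\hat\gamma(y)=\psi(\ff(\alpha)).$$
We apply Proposition~\ref{prop:ineq} to these data with $L=\Q(\psi(u))$, which contains
$y_1,\dots,y_d$. As $\psi$ is injective and $\kk$ is algebraic over $\Q(u)$, we have
$$t_0=w+\trdeg_{\kk(z)}\kk(z,\ff),\qquad t_1=w,\qquad
t_2=w+\trdeg_\kk\kk(\ff(\alpha)).$$
Since $d=w-\rho$, the inequality $t_0-t_1\le t_2-d$ is the one required.
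\end{proof}

The integer $\rho$ involves all solutions at once. It remains to replace it by the
integer $c$ attached to $\ff$ alone. Put
$\mathfrak A=\kk[X]/\QQ_\alpha=\kk[z,\ff]/(z-\alpha)$ and
$\mathfrak p=\PP_\alpha/\QQ_\alpha$. We view $\CC$ as an $\mathfrak A$-module by
evaluation at $\ff(\alpha)$, and set $\mathcal T=\Der_\Q(\mathfrak A,\CC)$. Let
$\mathcal V\subset\mathcal T$ be the subspace of derivations vanishing on $\mathfrak p$.
Let $\mathcal G\subset\mathcal T$ be spanned by the derivations
$\vartheta_i:g\mapsto(\nabla_ig)(\alpha)$.

\begin{cor}\label{cor:main}
We have $\mathcal T=\mathcal V+\mathcal G$, and Theorem~\ref{thm:main} holds.
\end{cor}
\begin{proof}
The restrictions of the $\vartheta_i$ to $\kk$ are the $\partial_i$, which form a basis
of $\Der_\Q(\kk,\CC)$. Hence $\dim\mathcal G=w$ and
$\mathcal T=\Der_\kk(\mathfrak A,\CC)\oplus\mathcal G$. By Lemma~\ref{lem:fibres}(b),
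$\dim\mathcal T=n+w$. Put $t=\trdeg_\kk\kk(\ff(\alpha))$. The space
$\mathcal V=\Der_\Q(\kk(\ff(\alpha)),\CC)$ has dimension $t+w$. By the definition of $c$,
the space $\mathcal V\cap\mathcal G$ has dimension $w-c$. So
$\dim(\mathcal V+\mathcal G)=t+w+c$. It follows that $t\le n-c$, with equality if and
only if $\mathcal T=\mathcal V+\mathcal G$.

Choose a solution $\tilde\ff=(\ff,\ff^*)$ such that the elements $g_j$ in the proof of
Lemma~\ref{lem:leaf} can be written $Q_j(z,\tilde\ff)$. The polynomials $Q_j(\alpha,X)$
are relations for $\tilde\ff(\alpha)$, with variations $\delta(g_j)$. The integer $c$
attached to $\tilde\ff$ is therefore $\rho$. Proposition~\ref{prop:deform} and the first
paragraph, applied to $\tilde\ff$, give
$\tilde{\mathcal T}=\tilde{\mathcal V}+\tilde{\mathcal G}$.

The restriction map $\tilde{\mathcal T}\to\mathcal T$ sends $\tilde{\mathcal V}$ into
$\mathcal V$ and $\tilde{\mathcal G}$ onto $\mathcal G$. By Lemma~\ref{lem:fibres}(c) it
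is surjective on $\kk$-derivations, hence surjective. Thus
$\mathcal T=\mathcal V+\mathcal G$, which proves (i).

By Lemma~\ref{lem:fibres}, $\mathfrak A$ is a domain of dimension $n$ and the local ring
$\mathfrak A_{\mathfrak p}$ is regular. Its dimension is $n-t=c$. The $\vartheta_i$
extend to $\mathfrak A_{\mathfrak p}$ and vanish on the square of its maximal ideal. For
$S_j\in\mathfrak A_{\mathfrak p}$ we have
$$\delta\Big(\sum_jS_jP_j\Big)=\sum_jS_j(\ff(\alpha))\,\delta(P_j).$$
The $P_j$ are therefore linearly independent in
$\mathfrak p\mathfrak A_{\mathfrak p}/\mathfrak p^2\mathfrak A_{\mathfrak p}$, which has
dimension $c$ over the residue field. By Nakayama's lemma they generate
$\mathfrak p\mathfrak A_{\mathfrak p}$. This gives the identity in (ii), and the displayed
formula gives the last assertion of (ii).

If $c=0$, then $\mathfrak p=0$ because $\mathfrak A$ is a domain, and
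Lemma~\ref{lem:fibres}(a) controls the degrees. The converse holds because $\delta$
vanishes on $\QQ_\alpha$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zeros}]
The point $\alpha$ is non-singular, being transcendental. Let $\kk$ be the algebraic
closure of $\Q(\alpha)$ and $x_1=\alpha$. Since $Q(\alpha,X)$ is a non-zero relation,
(i) gives $c\ge1$, hence $c=1$. The ideal of relations of $(\alpha,\ff(\alpha))$ over
$\Qb$ is then prime of height one, so it is generated by $Q$.

The derivative of $Q(z,\ff(z))$ at $\alpha$ is $\vartheta_1(Q(\alpha,X))$. If it were
zero, $\vartheta_1$ would induce a derivation of $\Qb(\alpha,\ff(\alpha))$, and hence of
its algebraic extension $\kk(\ff(\alpha))$. We would have $\vartheta_1\in\mathcal V$,
contrary to $c=1$.
\end{proof}

\begin{undef}{Remark}
If $\kk$ has a transcendence basis which is a Liouville tuple,
Proposition~\ref{prop:ineq} with $d=w$ shows that $c=0$ for all systems and all
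non-singular points over $\kk$. Theorem~\ref{thm:philippon} then holds unchanged with
$\kk$ in place of $\Qb$. An example is the algebraic closure of
$\Q(\sum_j1/N_j)$, where $N_1=2$ and $N_{j+1}=2^{4^{N_j}}$.
\end{undef}

\section{Several points}\label{sec:several}

For $r\ge2$, applying Proposition~\ref{prop:ineq} to $\ff$ itself would divide the
transcendence degree by $r$. We apply it instead to a solution whose value at $\alpha$ is
rational, so that the unknown numbers appear in its Taylor coefficients.

\begin{proof}[Proof of Theorem~\ref{thm:several}]
Let $L\subset\kk$ be a finitely generated field of transcendence degree $w$ over which
$A$ is defined. As in~\cite[\S6]{Ph15}, the product $A(z)A(z^q)A(z^{q^2})\cdots$ converges
formally to a matrix $U\in\GL_m(L[[z]])$ with $U(0)=\mathrm{Id}$ and $U(z)=A(z)U(z^q)$.
Iterating~\eqref{eq:syst} gives $\ff=U\ff(0)$. The matrix $U(\alpha)$ is invertible,
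because $\alpha$ is non-singular and $U(\alpha^{q^\ell})$ tends to $\mathrm{Id}$. Put
$$n_U=\trdeg_{\kk(z)}\kk(z,U),\qquad t_U=\trdeg_\kk\kk(U(\alpha)),$$
and define $n$ and $t$ in the same way for $\ff$.

Let $\bg$ be the vector of entries of $U(z)U(\alpha)^{-1}$. It satisfies the direct sum
of $m$ copies of~\eqref{eq:syst}. Its value at $\alpha$ is rational, so $t_2=w$. Its
Taylor coefficients lie in $L(U(\alpha))$, so $t_1\le w+t_U$. Finally
$\CC(z,\bg)=\CC(z,U)$, and this field has transcendence degree $n_U$ over $\CC(z)$, since
$U$ has coefficients in $\kk$. So $t_0\ge w+n_U$. We conclude that
$$n_U-t_U\le t_0-t_1\le rw .$$
The second inequality is Proposition~\ref{prop:ineq} with $d=0$ if $t_0\ge t_1$, and is
trivial otherwise.

Choose a set $\mathcal B$ of $n_U-n$ entries of $U$ which is a transcendence basis of
$\kk(z,U)$ over $\kk(z,\ff)$. Every entry of $U$ is a root of a polynomial over
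$\kk[z,\ff,\mathcal B]$ whose leading coefficient is a non-zero convergent series. Such a
series does not vanish at $\alpha^{q^\ell}$ for large $\ell$, because its first term for
$\prec$ dominates the sum of the others. Hence $\kk(U(\alpha^{q^\ell}))$ has transcendence
degree at most $n_U-n$ over $\kk(\ff(\alpha^{q^\ell}))$. These two fields do not depend
on $\ell$. Thus $t_U-t\le n_U-n$, and $n-t\le n_U-t_U\le rw$.
\end{proof}

\end{document}
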